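\documentclass[a4paper,10pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amsthm,amssymb}
\usepackage[margin=3.2cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\uu}{\mathbf{u}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\Sg}{\mathfrak{S}}
\newcommand{\D}{\mathrm{d}}
\newcommand{\fin}{\mathrm{f}}

\title[Del Pezzo varieties of degree one]
{Integral points on quadratic twists and Manin's conjecture for certain del Pezzo varieties of degree one}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{11D45, 11G05, 14G05}

\begin{document}

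\begin{abstract}
We prove Manin's conjecture, with Peyre's constant, for the del Pezzo varieties of degree $1$ given by
$y^2=(x-e_1Q)(x-e_2Q)(x-e_3Q)$, where $Q$ is a definite quadratic form in at least three variables, or any non-degenerate
quadratic form in at least five. This gives examples in every dimension from three on. The main step is an asymptotic formula,
uniform in congruence conditions, for the total number of integral points of bounded height on the quadratic twists of an
elliptic curve with full rational $2$-torsion.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Rational points on elliptic fibrations}

Let $r\ge2$ and $\uu=(u_1,\dots,u_r)$. By a del Pezzo variety of degree $1$ and dimension $r$ we mean a hypersurface
$V\subset\PP(3,2,1,\dots,1)$ with canonical singularities, given by
\[
y^2=x^3+F_2(\uu)x^2+F_4(\uu)x+F_6(\uu),
\]
where $F_d$ is an integral form of degree $d$. Projection to $\uu$ is an elliptic fibration. A rational point of $V$ has exactly two
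representatives $(y,x,\uu)\in\ZZ^{r+2}$ which are primitive, in the sense that no prime satisfies $p^3\mid y$, $p^2\mid x$ and
$p\mid\uu$. Its height $H$ is the value at these representatives of
\[
\|(y,x,\uu)\|=\max\{|y|^{1/3},|x|^{1/2},|u_1|,\dots,|u_r|\},
\]
and $H^{r-1}$ is an anticanonical height. For $U\subset V$ open, let $N_{U,H}(B)$ be the number of points of $U(\QQ)$ of height at
most $B$. If $V$ has a crepant resolution of Picard rank $\varrho$, Manin's conjecture \cite{FMT} predicts that
\[
N_{U,H}(B)\sim cB^{r-1}(\log B)^{\varrho-1}
\]
for a suitable $U$, possibly after the further removal of a thin set. Peyre \cite{Pey1,Pey2} has predicted the value of $c$.

Little is known in this degree. Baier and Browning \cite{BB} proved the conjecture for a singular surface of degree $2$, but it is
open for every surface of degree $1$ with canonical singularities. Colpo, Derenthal and Hwang \cite{CDH} have recently obtained an
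asymptotic formula for a surface of degree $1$ with a non-canonical singularity. The growth there is quadratic, and the main term is
a convergent sum over a pencil of rational curves.

Let $e_1,e_2,e_3$ be distinct integers and let $Q\in\ZZ[\uu]$ be a non-degenerate quadratic form. From now on $V$ is the variety
\begin{equation}\label{eq:V}
y^2=(x-e_1Q(\uu))(x-e_2Q(\uu))(x-e_3Q(\uu)),
\end{equation}
and $U$ is the open subset where $yQ(\uu)\ne0$. The variety $V$ has singularities of type $\mathbf D_4$ along the quadric
$y=x=Q(\uu)=0$, and is smooth elsewhere. For $r=2$, Le Boudec \cite{LB1}, following work of Munshi \cite{Mun}, proved that
$N_{U,H}(B)\ll B^{1+\varepsilon}$. Woo \cite{Woo} has since obtained an asymptotic formula for certain integral points on such surfaces.

We prove the full conjecture for \eqref{eq:V} in dimension at least $3$. Let $\widehat V\subset\mathbb A^{r+2}$ be the affine cone
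over $V$, equipped with the form $\D x\,\D\uu/2y$. Let $\omega_p$ be the volume of $\widehat V(\ZZ_p)$, and let $\omega_\infty$ be
the volume of the part of $\widehat V(\RR)$ where $\|(y,x,\uu)\|\le1$.

\begin{theorem}\label{thm:manin}
Let $r\ge3$. If $r\le4$, assume that $Q$ is definite. Then, as $B\to\infty$,
\[
N_{U,H}(B)\sim c_VB^{r-1}(\log B)^4,\qquad
c_V=\frac{\omega_\infty}{96}\prod_p\Big(1-\frac1p\Big)^4\Big(1-\frac1{p^{r-1}}\Big)\omega_p>0 .
\]
This is the formula predicted by Manin and Peyre.
\end{theorem}

For instance, the theorem applies to the threefold $y^2=x^3-(u_1^2+u_2^2+u_3^2)^2x$. To our knowledge, the conjecture was not
previously known for any del Pezzo threefold of degree $1$.

We do not reach the case $r=2$. Our proof uses the fact that, for $r\ge3$, the arithmetic factor in the number of representations of
$n$ by $Q$ is well approximated by periodic functions of $n$ with small periods. For $r=2$ this number behaves like a divisor
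function, and the asymptotic formula for Le Boudec's surfaces remains open.

\subsection{Integral points of small height on quadratic twists}

The fibres of $V$ are quadratic twists of one elliptic curve. The total space of these twists is the affine surface
\[
S:\quad y^2=(x-e_1n)(x-e_2n)(x-e_3n)
\]
with coordinates $P=(y,x,n)$. Let $S^*(\ZZ)$ be the set of its integral points with $y\ne0$, and let $\mathcal N(B)$ be the number of
$P\in S^*(\ZZ)$ with $n\ge1$, $|x|\le B^2$ and $|y|\le B^3$. When $e_1e_2e_3\neq0$, Le Boudec \cite[Theorem 2]{LB1} showed that
\[
B\ll\mathcal N(B)\ll B(\log B)^4,
\]
and remarked that the upper bound gives the true order. Nasserden and Xiao \cite{NX} found the order of magnitude in a closely related
problem on a stacky projective line. For the question of how many twists have an integral point at all, see Browning and Chan \cite{BC}.

We need an asymptotic formula, together with the real and $p$-adic distribution of the points. Let $\mu_v$ be the measure on
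$S(\QQ_v)$ attached to $\D x\,\D n/2y$. We shall see that $\mu_p(S(\ZZ_p))=1+4/p$ for almost all $p$, so that
$\mu_\fin=\prod_p(1-1/p)^4\mu_p$ is a finite measure on $S(\widehat\ZZ)$. We write $P/B=(y/B^3,x/B^2,n/B^2)$.

\begin{theorem}\label{thm:equi}
Let $R\ge1$ and $B\ge3$. Let $\phi:\RR^3\to[-1,1]$ be supported in $[-R,R]^3$, with Lipschitz constant at most $\log B$. Let
$q\le\exp((\log B)^{1/3})$ and $g:(\ZZ/q\ZZ)^3\to[-1,1]$. Then
\[
\sum_{P\in S^*(\ZZ)}\phi(P/B)g(P)=\frac{B(\log B)^4}{48}\int\phi\,\D\mu_\infty\int g\,\D\mu_\fin+O\big(B(\log B)^{7/2}\big),
\]
where the implied constant depends only on $e_1,e_2,e_3$ and $R$.
\end{theorem}

\begin{corollary}\label{cor}
Assume that $e_1e_2e_3\ne0$, and let $\mathcal R\subset S(\RR)$ be defined by $n>0$ and $|x|,|y|\le1$. Then
\[
\mathcal N(B)\sim\frac1{48}\,\mu_\infty(\mathcal R)\,\mu_\fin(S(\widehat\ZZ))\,B(\log B)^4 .
\]
\end{corollary}

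\subsection{Outline of the article}

As in \cite{LB1}, a complete $2$-descent leads to the equation
\begin{equation}\label{eq:torsor}
a_1b_1^2+a_2b_2^2+a_3b_3^2=0 .
\end{equation}
Le Boudec \cite{LB2}, building on Browning \cite{Bro}, bounded the number of its solutions in a box by fixing either all the $a_i$ or
all the $b_i$. An asymptotic formula is delicate when the six variables have the same size; see Browning, Munshi and Wang \cite{BMW}.

We avoid this range. For most points of $S^*(\ZZ)$ the three $a_i$ have very different sizes. If $a_3$ is the largest, we fix
$a_1,a_2,b_3$. Then $(b_1,b_2)$ lies in one of a few lattices of determinant $b_3^2$, as in the work of Greaves \cite{Gre} on
squarefree values of binary forms. Each lattice should contain about $|a_3|/|a_1a_2|^{1/2}$ relevant points, which is large. Le Boudec's
bound shows that few of these lattices are too skew for their points to be counted. It also disposes of the remaining ranges.

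Section \ref{sec:prelim} contains the descent, the bound for skew lattices, and the facts about $Q$ that we need.
Theorem \ref{thm:equi} and Corollary \ref{cor} are proved in section \ref{sec:integral}. In section \ref{sec:rational} we weight each
point of $S^*(\ZZ)$ by the number of representations of $n$ by $Q$, a device used for the hypersurfaces $x^3=Q(\mathbf y)z$ in
\cite{LWZ,LWW}. For $r=3$ this requires Duke's theorem and the mean value of $L(1,\chi)$ over a sparse set of quadratic characters. We
end by computing Peyre's constant.

Implied constants may depend on the $e_i$, on $Q$ and on $R$. We write $\LL=\log B$, we assume that $B$ is large, and $\tau$ denotes the
divisor function.

\section{Preliminaries}\label{sec:prelim}

\subsection{Descent argument}\label{sec:descent}

Put $c_1=e_2-e_3$, $c_2=e_3-e_1$, $c_3=e_1-e_2$ and $c=c_1c_2c_3$. The substitution $Y=c^2y$, $X_i=cc_i(x-e_in)$ identifies $S$ over
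$\QQ$ with
\[
S_0:\quad Y^2=X_1X_2X_3,\qquad X_1+X_2+X_3=0 .
\]
The linear map $\iota:(y,x,n)\mapsto(Y,X_1,X_2)$ has integer coefficients and determinant $\pm c^5$. We equip $S_0$ with the form
$\D X_1\D X_2/2Y$, whose pull-back to $S$ is $\pm c\,\D x\,\D n/2y$. The associated measures on $S_0$ are again denoted by $\mu_v$ and
$\mu_\fin$.

Let $\TT\subset\mathbb A^7$ be the hypersurface \eqref{eq:torsor}, with coordinates $\xi=(w,a_1,a_2,a_3,b_1,b_2,b_3)$. Define
$\pi:\TT\to S_0$ by
\begin{equation}\label{eq:pi}
X_i=w^2a_1a_2a_3\cdot a_ib_i^2,\qquad Y=w^3(a_1a_2a_3)^2b_1b_2b_3 .
\end{equation}
Let $\nu_v$ be the measure on $\TT(\QQ_v)$ attached to the Leray form $b_3^{-2}\D w\,\D a_1\D a_2\D b_1\D b_2\D b_3$. Let
$\Omega_p\subset\TT(\ZZ_p)$ be defined by
\[
p\nmid\gcd(a_1b_1,a_2b_2),\qquad p\nmid\gcd(w,b_1b_2b_3).
\]
By \eqref{eq:torsor}, the first condition says that $p$ divides at most one of the three products $a_ib_i$. Thus $\Omega_p$, like
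$\nu_p$, is symmetric in the three indices. We set $\Omega=\prod_p\Omega_p$ and $\nu_\fin=\prod_p\nu_p$.

Above $Y\ne0$, the fibres of $\pi$ are parametrized bijectively by $(\kappa,t_1,t_2,t_3)\in\Gm^4$ through
\begin{equation}\label{eq:fibre}
b_i=t_i,\qquad a_i=\frac{\kappa X_i}{t_i^2},\qquad w=\frac{t_1t_2t_3}{\kappa^2Y}.
\end{equation}
Since $Y$ is homogeneous of degree $3/2$ in $(X_1,X_2)$, the Leray form in these coordinates is
\begin{equation}\label{eq:forms}
\pm\frac{\D X_1\D X_2}{2Y}\cdot\frac{\D\kappa}{\kappa}\frac{\D t_1}{t_1}\frac{\D t_2}{t_2}\frac{\D t_3}{t_3}.
\end{equation}
The next lemma is a variant of \cite[Lemma 2]{LB1} without squarefreeness conditions.

\begin{lemma}\label{lem:descent}
Each point of $S_0(\ZZ)$ with $Y\ne0$ has exactly $16$ preimages in $\TT(\ZZ)\cap\Omega$. The image of $\nu_p|_{\Omega_p}$ under $\pi$
is $(1-1/p)^4\mu_p|_{S_0(\ZZ_p)}$, and $\mu_p(S_0(\ZZ_p))=1+4/p$.
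\end{lemma}

\begin{proof}
Take a point of $S_0(\ZZ_p)$ with $Y\ne0$. After permuting the indices, $v_p(X_2)=v_p(X_3)=j$ and $v_p(X_1)=j+k$, where $j,k\ge0$
have the same parity. If the preimage \eqref{eq:fibre} lies in $\Omega_p$, then $(\kappa X_i)_i$ is primitive, so $v_p(\kappa)=-j$ and
$v_p(t_2)=v_p(t_3)=0$. Given this, we have
\[
v_p(a_1)=k-2v_p(t_1),\qquad v_p(w)=v_p(t_1)+(j-k)/2,
\]
so the preimage lies in $\Omega_p$ if and only if $v_p(t_1)=\max\{0,(k-j)/2\}$. The admissible $(\kappa,t_1,t_2,t_3)$ therefore form
one coset of $(\ZZ_p^\times)^4$. This proves the first assertion and, by \eqref{eq:forms}, the second.

Every point of $\Omega_p$ has smooth reduction, since some $b_i$ is a unit. There are $p(p-1)^4(p-2)$ reductions with all $a_ib_i\ne0$.
For each $i$ there are $p(p-1)^4$ with $a_i=0\ne b_i$, and as many with $b_i=0$. Hence $\nu_p(\Omega_p)=(1-1/p)^4(1+4/p)$.
\end{proof}

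In particular $\mu_p(S(\ZZ_p))=1+4/p$ for $p\nmid c$.

\subsection{Geometry of numbers}

We use the following case of \cite[Lemma 4]{LB2}.

\begin{lemma}[Le Boudec]\label{lem:LB}
Let $U_i,V_i\ge1$. The number of solutions of \eqref{eq:torsor} in non-zero integers with $|a_i|\le U_i$, $|b_i|\le V_i$ and with the
$a_ib_i$ pairwise coprime is
\[
\ll(U_1U_2U_3)^{2/3}(V_1V_2V_3)^{1/3}\Big(1+\max_{\{i,j,k\}=\{1,2,3\}}(U_iU_j)^{-1/4}\log2U_k\Big).
\]
\end{lemma}

Let $a_1,a_2,b$ be pairwise coprime non-zero integers. There are at most $2\tau(b)$ classes $\rho$ modulo $b^2$ with
$a_1\rho^2+a_2\equiv0\pmod{b^2}$. To each we attach the lattice
\[
\Lambda_\rho=\{(v_1,v_2)\in\ZZ^2:\ v_1\equiv\rho v_2\!\!\pmod{b^2}\}.
\]

\begin{lemma}\label{lem:short}
Let $N\ge2$. Let $A_1,A_2,B_3\in[1,N]$ and $V_1,V_2\in(0,N]$, and put $A'=(A_1V_1^2+A_2V_2^2)/B_3^2$. Consider the triples as above
with $|a_i|\le2A_i$ and $B_3/2\le|b|\le2B_3$. The number of those for which some $\Lambda_\rho$ contains a vector with
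$0<|v_1|\le V_1$ and $0<|v_2|\le V_2$ is
\[
\ll(A_1A_2A')^{2/3}(V_1V_2B_3)^{1/3}(\log N)^4+(A_1A_2)^{1/2}B_3 .
\]
\end{lemma}

\begin{proof}
Given such a vector, put $d=\gcd(v_1,v_2)$, $h=\gcd(d,b)$, $v_i'=v_i/d$ and $b'=b/h$. From $b^2\mid d(v_1'-\rho v_2')$ we get
$b'^2\mid v_1'-\rho v_2'$. Hence there is an integer $a'$ with
\[
a_1v_1'^2+a_2v_2'^2+a'b'^2=0,\qquad a'\ll A',\quad|v_i'|\le V_i/h,\quad|b'|\le2B_3/h .
\]
If $a'=0$ then $|a_1|$ and $|a_2|$ are squares, which accounts for the second term.

Suppose that $a'\ne0$. Put $G_1=\gcd(a_1,v_2'^2)$ and $G_2=\gcd(a_2,v_1'^2)$, and write $G_i=m_is_i^2$ with $m_i$ squarefree. Since
$\gcd(a_1,a_2)=\gcd(v_1',v_2')=1$, we have $\gcd(a_1v_1'^2,a_2v_2'^2)=G_1G_2$. This number is coprime to $b'$, so it divides $a'$. Thus
\[
\frac{a_1m_2}{G_1}\Big(\frac{v_1'}{m_2s_2}\Big)^2+\frac{a_2m_1}{G_2}\Big(\frac{v_2'}{m_1s_1}\Big)^2+\frac{a'}{G_1G_2}\,b'^2=0
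\]
is a solution of \eqref{eq:torsor} in non-zero integers with pairwise coprime terms. Together with $h,m_i,s_i$, it determines
$(a_1,a_2,b)$. For fixed $h,m_i,s_i$, Lemma \ref{lem:LB} bounds the number of such solutions by
\[
\ll\frac{(A_1A_2A')^{2/3}(V_1V_2B_3)^{1/3}\log N}{hm_1m_2(s_1s_2)^3}.
\]
(If one of the six bounds is less than $1$, there is no solution.) It remains to sum over $h,m_i,s_i\le2N$.
\end{proof}

\subsection{Quadratic forms}\label{sec:forms}

Let $Q$ be as in Theorem \ref{thm:manin}. If $Q$ is definite we may assume that it is positive, by changing the signs of $Q$ and of the
$e_i$. Let $\Delta$ be twice the determinant of its Hessian matrix. Put
\[
G(m,n)=\frac1{m^r}\sum_{a\in(\ZZ/m\ZZ)^\times}\ \sum_{\uu\bmod m}e^{2\pi ia(Q(\uu)-n)/m},\qquad
\sigma_p(n)=\sum_{k\ge0}G(p^k,n).
\]
The function $G(m,n)$ is real, multiplicative in $m$, and of period $m$ in $n$. The function $\sigma_p$ is the density of the image
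under $Q$ of the Haar measure of $\ZZ_p^r$. The evaluation of Gauss sums gives
\begin{equation}\label{eq:gauss}
G(p,n)\ll p^{-1},\qquad G(p^k,n)\ll p^{-k/2},\qquad\sigma_p(n)=1+O(1/p).
\end{equation}
For $p\nmid\Delta n$ it gives
\begin{equation}\label{eq:sigma}
\sigma_p(n)=1+\chi_n(p)/p\quad(r=3),\qquad\sigma_p(n)=1+O(p^{-2})\quad(r\ge4),
\end{equation}
where $\chi_n$ is the primitive character attached to $\QQ(\sqrt{-\Delta n})$. We set $\Sg(n)=\prod_p\sigma_p(n)$. By convention
$\Sg(n)=0$ if $n=0$, and also if $r=3$ and $\chi_n$ is trivial, which forces $n<0$. The bound $L(1,\chi_n)\ll\log2|n|$ for non-trivial
$\chi_n$ shows that
\begin{equation}\label{eq:Striv}
0\le\Sg(n)\ll\LL^2\qquad(n\ll B^2).
\end{equation}

Let $f$ be continuous and compactly supported on $\RR^r$. As $r\ge3$, the image of $f(\uu)\D\uu$ under $Q$ has a continuous, compactly
supported density $J_f$. We put $R_f(n)=\sum_{Q(\uu)=n}f(\uu/B)$, where $\uu\in\ZZ^r$. The following lemma collects known results.

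\begin{lemma}\label{lem:rep}
For $n\ne0$ we have $R_f(n)\ll_fB^{r-2}(1+\Sg(n))$. For each $T\ge1$ there is a finite set of classes in $\QQ^\times/\QQ^{\times2}$ such
that
\[
R_f(n)=B^{r-2}\big(J_f(n/B^2)\Sg(n)+o(1+\Sg(n))\big)
\]
as $B\to\infty$, uniformly for the $n\neq0$ which lie outside these classes and satisfy $p^T\nmid n$ for all $p\mid\Delta$.
\end{lemma}

\begin{proof}
Let $r\ge5$. When $f$ is the characteristic function of a box, the formula holds for all $n$, with a uniform power saving, by
\cite[Theorem 1]{Bir}. Approximating $f$ by step functions gives the lemma.

Now let $r\in\{3,4\}$, so that $Q$ is positive definite and we may take $0<n\ll_fB^2$. By Siegel's formula, the average number of
representations of $n$ by the genus of $Q$ is $Jn^{r/2-1}\Sg(n)$, where $Jt^{r/2-1}$ is the density of the image of $\D\uu$. Hence
$R_f(n)\ll_fn^{r/2-1}\Sg(n)$. This proves the first claim, and reduces the second to the range $n\ge\varepsilon B^2$ for fixed
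$\varepsilon>0$.

Let $F$ be a form of degree $d$, harmonic with respect to $Q$. Its theta series is a cusp form of weight $r/2+d$ if $d>0$. The same
holds for $F=1$ after subtracting the theta series of the genus. The $n$th coefficient of this cusp form is
$O_{F,T}(n^{d/2+r/2-1-\delta})$ for some $\delta>0$. For $r=4$ this follows from the classical bounds in integral weight. For $r=3$ it is
the theorem of Iwaniec \cite{Iwa} and Duke \cite{Duk}, extended through the Shimura correspondence to integers with bounded valuation at
the primes dividing the level; see \cite{DSP}. The excluded square classes are those supporting unary theta series, which occur only for
$d=0$. Finally, the functions $\uu\mapsto f(t\uu)$, for $t$ in a compact interval, form a compact family of continuous functions on the
ellipsoid $Q=1$, and harmonic forms span a dense subspace there. The second claim follows.
\end{proof}

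\section{Integral points of small height on quadratic twists}\label{sec:integral}

\subsection{Counting in a block}

Put $Z=\exp(\LL^{1/2})$. We write $X\lesssim X'$ if $|X|\le X'\exp(O(\LL^{1/3}))$. This notation absorbs fixed powers of $\LL$ and of
the modulus $q$, and the factor it hides is $Z^{o(1)}$.

A \emph{block} is a tuple $\BB=(W,A_1,A_2,A_3,B_1,B_2,B_3)$ of numbers in $\{1,2,4,\dots\}$. It \emph{contains} $\xi$ if each of
$|w|/W$, $|a_i|/A_i$, $|b_i|/B_i$ lies in $[1/2,2]$. We put
\[
N_i=W^2A_1A_2A_3\cdot A_iB_i^2,
\]
which is the size of $X_i$, and we only consider blocks with all $N_i\ll B^2$. By Lemma \ref{lem:LB}, the number of points of
$\TT(\ZZ)\cap\Omega$ in a block is
\begin{equation}\label{eq:block}
\ll(N_1N_2N_3)^{1/6}\Big(1+\max_{\{i,j,k\}=\{1,2,3\}}(A_iA_j)^{-1/4}\log4A_k\Big).
\end{equation}
We call a block \emph{good} if
\begin{equation}\label{eq:good}
\min_i\{W,A_i,B_i\}\ge Z,\qquad\max_iA_i\ge Z\min_iA_i,\qquad\min_iN_i\ge B^2\LL^{-3}.
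\end{equation}

\begin{lemma}\label{lem:bad}
The blocks which are not good contain $O(B\LL^{7/2})$ points of $\TT(\ZZ)\cap\Omega$.
\end{lemma}

\begin{proof}
A block is determined by $(N_1,N_2,N_3)$ and $(W,A_1,A_2,A_3)$, and the sum of $(N_1N_2N_3)^{1/6}$ over the first triple is $O(B)$. The
second term of \eqref{eq:block} therefore contributes $O(B\LL^3)$ over all blocks. As for the first term, the blocks failing the last
condition in \eqref{eq:good} contribute $O(B\LL^{-1/2}\LL^4)$. For fixed $N_i$, only $O(\LL^3\log Z)$ choices of $(W,A_1,A_2,A_3)$ fail
one of the other two conditions. Indeed, once the $A_j$ are also fixed, the condition $1\le B_i<Z$ leaves $O(\log Z)$ values of $W$, and
the other cases are clear.
\end{proof}

We use $\xi'=(w,a_1,a_2,b_1,b_2,b_3)$ as coordinates on the part of $\TT$ where $b_3\ne0$.

\begin{proposition}\label{prop:block}
Let $\BB$ be a good block with $A_3=\max_iA_i$. Let $I$ be a product of six intervals, each contained in the range that $\BB$ assigns to
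the corresponding coordinate of $\xi'$. Let $q\le\exp(2\LL^{1/3})$ be even and let $g:(\ZZ/q\ZZ)^7\to[-1,1]$. Then
\[
\sum_{\substack{\xi\in\TT(\ZZ)\cap\Omega\\ \xi'\in I}}g(\xi)-\int_I\frac{\D\xi'}{b_3^2}\int_\Omega g\,\D\nu_\fin\lesssim BZ^{-1/200}.
\]
\end{proposition}

\begin{proof}
Put $K=B_1B_2/B_3^2$ and $M=WA_1A_2B_3$. The three numbers $A_iB_i^2$ agree up to a factor $O(\LL^3)$. Hence
\begin{equation}\label{eq:sizes}
Z^{1/2}\le\frac{A_3}{(A_1A_2)^{1/2}}\lesssim K,\qquad(A_1A_2A_3)^{2/3}(B_1B_2B_3)^{1/3}\lesssim A_1A_2B_3K,\qquad MK\lesssim B.
\end{equation}
For $\eta=(w,a_1,a_2,b_3)$, define
\[
\gamma(\eta)=b_3^2\int_{\widehat\ZZ^2}\mathbf 1_\Omega(\xi)g(\xi)\,\D b_1\D b_2,
\]
where $a_3$ is determined by \eqref{eq:torsor}, and the integrand is zero if $a_3\notin\widehat\ZZ$.

\smallskip\noindent\emph{Step 1: the sum over $b_1,b_2$.}
Fix $\eta$, and let $I'$ be the rectangle in which $(b_1,b_2)$ varies. Both the sum over $b_1,b_2$ and $\gamma(\eta)$ vanish unless
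$\gcd(a_1,a_2)=\gcd(wa_1a_2,b_3)=1$, so we assume this. Then $\xi\in\Omega$ if and only if $(b_1,b_2)$ lies in one of the lattices
$\Lambda=\Lambda_\rho$ attached to $(a_1,a_2,b_3)$, is primitive in it, and satisfies
\[
\gcd(b_1,wa_2)=\gcd(b_2,wa_1b_3)=1 .
\]
The class $\rho$ is then unique. For each $p\mid wa_1a_2b_3$, the last conditions remove one or two sublattices of index $p$ from
$\Lambda$. Moreover $a_3$ is an integral quadratic form on $\Lambda$, so $g(\xi)$ is constant on cosets of $q\Lambda$.

Let $\lambda$ be the first minimum of $\Lambda$ for the norm $\max_i|v_i|/B_i$. By Minkowski's theorem, $\lambda\ll K^{-1/2}$. Put
$m=q|wa_1a_2b_3|$. We split into cosets of $q\Lambda$ and use inclusion-exclusion at the other primes dividing $m$. This gives at most
$q^2\tau(m)^2$ cosets of sublattices $\Gamma\subset\Lambda$, with coefficients in $[-1,1]$. We treat primitivity at the primes not
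dividing $m$ by M\"obius inversion over $d$ coprime to $m$. Only $d\le2/\lambda$ contribute, because $0\notin I'$. For such $d$ we count
a coset of $d\Gamma$ in $I'$, and obtain
\[
\frac{|I'|}{d^2\det\Gamma}+O\Big(\frac1{d\lambda}\Big).
\]
Completing the sum of the main terms over $d$ costs $O(K\lambda)=O(1/\lambda)$. The completed main terms, summed over $\rho$, give
$|I'|b_3^{-2}\gamma(\eta)$. On the other hand, $\Lambda$ has $O(K)$ primitive vectors of norm at most $2$, and its share of the main term
is also $O(K)$. So if $\lambda(\eta)$ is the least of the minima $\lambda$, we have
\begin{equation}\label{eq:step1}
\sum_{(b_1,b_2)\in I'}\mathbf 1_\Omega(\xi)g(\xi)-\frac{|I'|}{b_3^2}\gamma(\eta)\lesssim\tau(m)^3\min\{K,1/\lambda(\eta)\}.
\end{equation}

Put $\lambda_0=Z^{1/8}/K$. A non-zero vector of $\Lambda$ with a zero coordinate has its other coordinate divisible by $b_3^2$. Its norm
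is thus $\gg\min\{B_1,B_2\}/K$, which exceeds $\lambda_0$. We may therefore apply Lemma \ref{lem:short} with $V_i=\lambda_0B_i$, so that
$A'\lesssim\lambda_0^2A_3$. By \eqref{eq:sizes}, the number of $\eta$ with $\lambda(\eta)\le\lambda_0$ is
\[
\lesssim M(\lambda_0^2K+Z^{-1})\lesssim MZ^{-1/4}.
\]
We have $\sum_\eta\tau(m)^6\lesssim M$. Using the Cauchy--Schwarz inequality for these $\eta$, and $1/\lambda(\eta)\le KZ^{-1/8}$ for the
others, we see that the errors in \eqref{eq:step1} add up to $\lesssim MKZ^{-1/8}\lesssim BZ^{-1/8}$.

By partial summation in $b_3$, it now suffices to prove that
\begin{equation}\label{eq:mean}
\sum_{\eta\in I''}\gamma(\eta)-|I''|\int_\Omega g\,\D\nu_\fin\lesssim MZ^{-1/200}
\end{equation}
for every product $I''$ of four intervals in the range of $\eta$.

\smallskip\noindent\emph{Step 2: the local factors.}
Using $b_3^2=\prod_p|b_3|_p^{-2}$, we factor $\gamma=\gamma_{(q)}\prod_{p\nmid q}\gamma_p$, where $\gamma_{(q)}$ is the integral over the
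primes dividing $q$. By Fubini's theorem, the product of the mean values of these factors is $\int_\Omega g\,\D\nu_\fin$.

We claim that $|\gamma_{(q)}|\le2\tau(q)$ and that $\gamma_{(q)}$ has period $8q$. Let $p^k\,\|\,q$, and consider the mass that
$|b_3|_p^{-2}\D b_1\D b_2$ gives to a class of $\Omega_p$ modulo $p^k$. If $p\nmid b_3$, it depends only on $\eta$ modulo $p^k$, and the
total mass is at most $1$. If $p\mid b_3$, then $a_1b_1$ is a unit, the measure equals $|2|_p^{-1}\D a_3\D b_2$, and $b_1$ is a square root
of the unit $-(a_2b_2^2+a_3b_3^2)/a_1$. The number of square roots of a unit in a given class modulo $p^k$ depends only on that unit modulo
$8p^k$, and the total mass is at most $2/|2|_p$. This proves the claim.

For $p\nmid q$, the description in Step 1 gives
\[
\gamma_p=(1+\epsilon_p)\Big(1+\mathbf 1_{p\mid b_3}\Big(\frac{-a_1a_2}{p}\Big)\Big),
\]
where
\[
1+\epsilon_p=\begin{cases}
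1-p^{-2}&\text{if }p\nmid wa_1a_2b_3,\\
1-p^{-1}&\text{if $p\nmid w$ and $p$ divides exactly one of }a_1,a_2,b_3,\\
(1-p^{-1})^2&\text{if $p\mid w$ and }p\nmid b_3\gcd(a_1,a_2),\\
0&\text{otherwise.}
\end{cases}
\]
With $\epsilon_d=\prod_{p\mid d}\epsilon_p$, we obtain
\begin{equation}\label{eq:expand}
\gamma=\sum_{d,k}\gamma_{(q)}\,\epsilon_d\,\mathbf 1_{k\mid b_3}\Big(\frac{-a_1a_2}{k}\Big),
\end{equation}
where $d$ and $k$ run over the positive squarefree integers coprime to $q$.

\smallskip\noindent\emph{Step 3: the sum over $\eta$.}
We have $|\epsilon_d|\le1$ and
\[
|\epsilon_d|\le\tau(d)d^{-2}\gcd(d,w)\gcd(d,a_1)\gcd(d,a_2)\gcd(d,b_3).
\]
Bounding the sum over $k$ by $\tau(b_3)$, we see that the terms with $d>Z^{1/100}$ contribute to \eqref{eq:mean}
\[
\lesssim M\sum_{d>Z^{1/100}}\tau(d)^6d^{-2}\ll MZ^{-1/200}.
\]

Next let $d\le Z^{1/100}$ and $k>Z^{1/3}$. We use the bound \cite[Lemma 2]{FI}
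\[
\sum_{a\le X}\ \sum_{k\le X',\ k\text{ odd}}\alpha_a\beta_k\Big(\frac ak\Big)\ll XX'\big(X^{-1/6}+X'^{-1/6}\big)(\log3XX')^{7/6},
\]
valid for $|\alpha_a|,|\beta_k|\le1$. (Even $a$ are included by extracting powers of $2$.) Fix $d$, $w$, $a_2$ and the classes of $a_1$
and $b_3$ modulo $8qd$, so that $\gamma_{(q)}\epsilon_d$ is constant. The sum over $b_3$ gives a coefficient $O(B_3/k)$ which does not
depend on $a_1$. Splitting $k$ dyadically, the sum over $a_1,b_3,k$ is $\lesssim A_1B_3Z^{-1/18}$. The total contribution is
$\lesssim MZ^{3/100-1/18}$, which is acceptable.

Each remaining term of \eqref{eq:expand} has period $8qdk$, and $W,A_1,A_2,B_3\ge Z$. Its sum over $I''$ is therefore $|I''|$ times its
mean, with an error $\lesssim Mdk/Z$. These errors add up to $\lesssim MZ^{-1/4}$. If $k>1$ the mean is zero, since multiplying $a_1$ by a
non-residue at one prime factor of $k$ changes the sign of the term. For the same reason, $\gamma_p$ and $1+\epsilon_p$ have the same
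mean. The mean of $\epsilon_p$ is $O(p^{-2})$, so we may complete the sum over $d$ at a cost $\lesssim MZ^{-1/200}$. What is left is
$|I''|$ times the product of the means of $\gamma_{(q)}$ and the $\gamma_p$. This proves \eqref{eq:mean}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:equi}}

We transport $\phi$ and $g$ by $\iota$, and extend $g$ by zero outside $\iota(\ZZ^3)$. The new $g$ has the even period $|c|^5q$, and the
new $\phi$ has bounded support and Lipschitz constant $O(\LL)$. By the product formula, the main term is unchanged. So we may work on
$S_0$.

Choose a smooth even function $\theta\ge0$, supported in $1/2\le|t|\le2$, with $\sum_{j\in\ZZ}\theta(t/2^j)=1$ for $t\ne0$. For a block
$\BB$, put
\[
\Theta_\BB(\xi)=\theta(w/W)\prod_i\theta(a_i/A_i)\theta(b_i/B_i),\qquad\Psi_\BB(\xi)=\Theta_\BB(\xi)\phi(\pi(\xi)/B).
\]
By Lemmas \ref{lem:descent} and \ref{lem:bad}, the sum in the theorem equals
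\[
\frac1{16}\sum_{\BB\text{ good}}\ \sum_{\xi\in\TT(\ZZ)\cap\Omega}\Psi_\BB(\xi)g(\pi(\xi))+O(B\LL^{7/2}).
\]

Consider a good block. By symmetry we may suppose that $A_3=\max_iA_i$. Scale each coordinate of $\xi'$ by its size in $\BB$. In these
variables $a_3/A_3$, and hence $\Psi_\BB$, has Lipschitz constant $\LL^{O(1)}$. We cut each of the six ranges into about $Z^{1/1400}$
equal intervals, replace $\Psi_\BB$ by a constant on each of the resulting boxes, and apply Proposition \ref{prop:block}. The whole range
has $\nu_\infty$-measure $\ll MK\lesssim B$. It contains $\lesssim B$ points, by the proposition with $g=1$. So the inner sum above equals
$\int\Psi_\BB\,\D\nu_\infty\int_\Omega g\circ\pi\,\D\nu_\fin$, with an error $\lesssim BZ^{-1/1400}$.

There are $O(\LL^7)$ blocks. By Lemma \ref{lem:descent} and \eqref{eq:forms}, the sum in the theorem is therefore
\begin{equation}\label{eq:almost}
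\int g\,\D\mu_\fin\int_{S_0(\RR)}\phi(P/B)m(P)\,\D\mu_\infty+O(B\LL^{7/2}).
\end{equation}
Here $16m(P)$ is the integral of $\sum_{\BB\text{ good}}\Theta_\BB$ over the fibre \eqref{eq:fibre}, for the Haar measure of
$(\RR^\times)^4$.

We always have $m(P)\ll\LL^4$. The part of the support where some $|X_i|\le2^8B^2\LL^{-3}$ has measure
$O(B\LL^{-3/2}\log\LL)$, so it is negligible. Elsewhere, put $\alpha=\log|\kappa B^2|$ and $\beta_i=\log|t_i|$. By \eqref{eq:fibre},
\[
\log|a_i|=\alpha-2\beta_i+O(\log\LL),\qquad\log|w|=\LL-2\alpha+\beta_1+\beta_2+\beta_3+O(\log\LL).
\]
Define the polytope
\begin{equation}\label{eq:polytope}
\Pi=\{(\alpha,\beta_1,\beta_2,\beta_3):\ \beta_i\ge0,\ \ \alpha\ge2\beta_i,\ \ 2\alpha-\beta_1-\beta_2-\beta_3\le1\}.
\end{equation}
By \eqref{eq:good}, the function $\sum_{\BB\text{ good}}\Theta_\BB$ agrees with the characteristic function of $\LL\Pi$, except within
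distance $O(\log Z)$ of a bounded number of hyperplanes. The $16$ choices of signs contribute equally, so
$m(P)=\operatorname{vol}(\Pi)\LL^4+O(\LL^{7/2})$.

To compute the volume, order the $\beta_i$ as $s_1\le s_1+s_2\le s_1+s_2+s_3$. Then $\alpha$ runs over an interval of length
$(1-s_1-2s_2-3s_3)/2$, whence
\[
\operatorname{vol}(\Pi)=3\int_{s_i\ge0}\max\{0,1-s_1-2s_2-3s_3\}\,\D s_1\D s_2\D s_3=\frac{3}{6\cdot24}=\frac1{48}.
\]
Since $\int\phi(P/B)\,\D\mu_\infty=B\int\phi\,\D\mu_\infty$, the theorem follows from \eqref{eq:almost}.\qed

\subsection{Proof of Corollary \ref{cor}}

As $e_1e_2e_3\ne0$, the conditions $|x|,|y|\le1$ imply $n\ll1$ on $S$. Thus $\mathcal R$ is bounded. It has positive measure and its
boundary is negligible. We approximate its characteristic function from above and below by Lipschitz functions, and apply
Theorem \ref{thm:equi} with $g=1$.\qed

\section{Rational points on elliptic fibrations}\label{sec:rational}

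\subsection{The mean value of the singular series}

Let $\mathcal P$ be the set of $P\in S^*(\ZZ)$ with $P/B\in[-R,R]^3$. It has $O(B\LL^4)$ elements, of which $O(B)$ have $n=0$. Let $h(P)$
be the usual height of $(x:n)\in\PP^1(\QQ)$.

\begin{lemma}\label{lem:class}
Let $n_0$ be a squarefree integer and let $X\ge1$. The number of $P\in\mathcal P$ with $n\in n_0\QQ^{\times2}$ and $X\le h(P)<2X$ is
$O(BX^{-1/5})$, uniformly in $n_0$. It is zero unless $n_0\ll X^4$.
\end{lemma}

\begin{proof}
Write $(x,n)=k(s,t)$ with $k\ge1$ and $\gcd(s,t)=1$. Put $\ell_0=t$ and $\ell_i=s-e_it$. Then $k\ell_1\ell_2\ell_3$ is a square and
$k\ll B^2/X$, so each $(s,t)$ comes from $O(BX^{-1/2})$ points. Moreover $\ell_0\ell_1\ell_2\ell_3\in n_0\QQ^{\times2}$, which gives
$n_0\ll X^4$.

A prime dividing two of the $\ell_i$ divides $c$. Hence $\ell_i=d_iz_i^2$ with $d_i\mid cn_0$, and there are $O(X^\varepsilon)$ choices for
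the $d_i$. The two linear relations between the $\ell_i$ place the primitive vector $(z_0,\dots,z_3)$ on an intersection of two diagonal
quadrics in $\PP^3$. This is a smooth quartic curve, because the $\ell_i$ are pairwise non-proportional. An irreducible quartic curve in
$\PP^3$ has $O_\varepsilon(N^{1/2+\varepsilon})$ rational points of height at most $N$, uniformly in the curve \cite[Theorem 5]{HB}. As
$z_i\ll X^{1/2}$, there are $O(X^{1/4+\varepsilon})$ pairs $(s,t)$.
\end{proof}

By Fubini's theorem, $\omega_p=\int_{S(\ZZ_p)}\sigma_p(n)\,\D\mu_p$. Let $p\nmid c\Delta$. There are $p(p-1)$ points of $S(\mathbb F_p)$
with $n\ne0$, all smooth, so the part of $S(\ZZ_p)$ where $p\mid n$ has measure $5/p$. Substituting $x=nt$ and using Hasse's bound, we also
get
\[
\int_{S(\ZZ_p)}\Big(\frac np\Big)\D\mu_p=\frac{p-1}{p^2}\sum_{t\bmod p}\Big(\frac{(t-e_1)(t-e_2)(t-e_3)}p\Big)\ll p^{-1/2}.
\]
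By \eqref{eq:gauss} and \eqref{eq:sigma}, it follows that
\begin{equation}\label{eq:omegap}
\omega_p=1+4/p+O(p^{-3/2}).
\end{equation}
Thus $\mu_Q=\prod_p(1-1/p)^4\sigma_p(n)\mu_p$ is a finite measure on $S(\widehat\ZZ)$, of total mass $\prod_p(1-1/p)^4\omega_p$. Every
$\omega_v$ is positive, because $\widehat V$ has the smooth point $(1,1,\mathbf 0)$. In particular $c_V>0$.

\begin{proposition}\label{prop:weighted}
Fix a continuous function $\phi$ supported in $[-R,R]^3$, and a function $g$ on $(\ZZ/q\ZZ)^3$ for some $q$. Then
\[
\sum_{P\in S^*(\ZZ)}\phi(P/B)g(P)\Sg(n)=\frac{B\LL^4}{48}\Big(\int\phi\,\D\mu_\infty\int g\,\D\mu_Q+o(1)\Big).
\]
\end{proposition}

\begin{proof}
Since $\Sg\ge0$, we may assume by approximation that $\phi$ is Lipschitz. Put $z=\LL^{400}$ and $\Sg_z(n)=\prod_{p\le z}\sigma_p(n)$. By
\eqref{eq:gauss}, $\Sg_z(n)\ll(\log\LL)^{O(1)}$. We first show that
\begin{equation}\label{eq:trunc}
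\sum_{P\in\mathcal P}|\Sg(n)-\Sg_z(n)|=o(B\LL^4).
\end{equation}
By \eqref{eq:Striv}, it is enough to prove that $\Sg(n)=(1+O(\LL^{-1/2}))\Sg_z(n)$ for all but $O(B\LL)$ points $P\in\mathcal P$. We may
assume that $n\ne0$. The primes $p>z$ dividing $n$ contribute a factor $1+O(\LL/z)$. For $r\ge4$, we conclude by \eqref{eq:sigma}.

Let $r=3$ and $\delta=1/200$. By Lemma \ref{lem:class}, the character $\chi_n$ is trivial for only $O(B)$ points, which we discard. Call the
square class of $n$ exceptional if $L(s,\chi_n)$ has a zero with $\Re s>1-\delta$ and $|\Im s|\le z+3$. For the other classes,
\cite[Lemma 2.1]{GS} gives
\[
\log L(1,\chi_n)=\sum_{p^k\le z}\frac{\chi_n(p)^k}{kp^k}+O\big(z^{-\delta}(\log z)^2\LL\big).
\]
Hence $\prod_{p>z}(1+\chi_n(p)/p)=1+O(\LL^{-1/2})$, as required.

By the zero-density estimate \cite[Theorem 12.2]{Mon}, the number of exceptional classes of conductor at most $N$ is
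$O((N^2z)^{3\delta})$. By Lemma \ref{lem:class}, the number of $P$ in exceptional classes with $X\le h(P)<2X$ is therefore
\[
\ll(X^8z)^{3\delta}BX^{-1/5}=B\LL^6X^{-2/25}.
\]
Summing over dyadic $X$, we find $O(B)$ such points with $h(P)\ge\LL^{100}$. If $h(P)<\LL^{100}$, then the lifts of $\iota(P)$ satisfy
$a_ib_i^2\ll\LL^{100}$, because $(a_ib_i^2)_i$ is a primitive vector proportional to $(X_i)_i$. We sum \eqref{eq:block} over $W$, and then
over $A_i,B_i\ll\LL^{100}$. This shows that $\mathcal P$ has $O(B(\log\LL)^7)$ such points, and proves \eqref{eq:trunc}.

We now write $\Sg_z(n)=\sum_mG(m,n)$, where $m$ runs over the integers with no prime factor above $z$. Put $G(m)=\max_n|G(m,n)|$. By
\eqref{eq:gauss},
\[
\sum_mG(m)m^{1/\log z}\le\prod_{p\le z}\big(1+O(1/p)\big)\ll(\log\LL)^{O(1)}.
\]
So the terms with $m>\exp(\LL^{1/4})$ contribute $o(1)$, uniformly in $n\in\widehat\ZZ$. For each of the other $m$, we apply
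Theorem \ref{thm:equi} to the function $g(P)G(m,n)$, which has period $qm$. The error is $O_{\phi,g}(G(m)B\LL^{7/2})$, and these errors add
up to $o(B\LL^4)$. We obtain the stated formula with $\int g\Sg_z\,\D\mu_\fin$ in place of $\int g\,\D\mu_Q$. By \eqref{eq:omegap}, the
first integral tends to the second.
\end{proof}

\subsection{Proof of Theorem \ref{thm:manin}: the asymptotic formula}

For a compactly supported function $F$ on $\RR^{r+2}$, let $\Sigma(F)$ be the sum of $F(y/B^3,x/B^2,\uu/B)$ over the points of
$\widehat V(\ZZ)$ with $yQ(\uu)\ne0$. We claim that, if $F$ is continuous,
\begin{equation}\label{eq:vague}
\frac{\Sigma(F)}{B^{r-1}\LL^4}\longrightarrow\frac1{48}\prod_p\Big(1-\frac1p\Big)^4\omega_p\cdot
\int_{\widehat V(\RR)}F\,\frac{\D x\,\D\uu}{2|y|}.
\end{equation}
By the Stone--Weierstrass theorem and positivity, it suffices to treat $F=\psi(y,x)f(\uu)$. For a suitable $R$ we then have
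\[
\Sigma(F)=\sum_{P\in\mathcal P,\ n\ne0}\psi(y/B^3,x/B^2)R_f(n).
\]

Fix $T$. We replace $R_f(n)$ by $B^{r-2}J_f(n/B^2)\Sg(n)$, and estimate the error with Lemma \ref{lem:rep}. By Theorem \ref{thm:equi} and
Proposition \ref{prop:weighted}, we have $\sum_{P\in\mathcal P}(1+\Sg(n))\ll B\LL^4$. So the $n$ covered by the asymptotic formula of the
lemma give an error $o(B^{r-1}\LL^4)$. For the other $n$ we use its upper bound. The excluded square classes contribute
$O_T(B^{r-1}\LL^2)$, by Lemma \ref{lem:class} and \eqref{eq:Striv}. Let $\mathcal E_T\subset S(\widehat\ZZ)$ be the set where $p^T\mid n$
for some $p\mid\Delta$. By Theorem \ref{thm:equi} and Proposition \ref{prop:weighted} again, the points of $\mathcal E_T$ contribute
\[
\ll\big(\mu_\fin(\mathcal E_T)+\mu_Q(\mathcal E_T)+o(1)\big)B^{r-1}\LL^4,
\]
with an implied constant independent of $T$. Both measures tend to $0$ as $T\to\infty$, since the curve $n=0$ is $\mu_p$-negligible.

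The total error is thus $o(B^{r-1}\LL^4)$. Proposition \ref{prop:weighted}, with $\phi(y,x,n)=\psi(y,x)J_f(n)$ and $g=1$, now gives
\eqref{eq:vague}.

By homogeneity, the set $\|\cdot\|=1$ is negligible in $\widehat V(\RR)$. So \eqref{eq:vague} also holds for the characteristic function of
$\|\cdot\|\le1$. In other words, the number of points of $\widehat V(\ZZ)$ with $yQ(\uu)\ne0$ and $\|(y,x,\uu)\|\le B$ is asymptotic to
\[
\frac{\omega_\infty}{48}\prod_p\Big(1-\frac1p\Big)^4\omega_p\cdot B^{r-1}\LL^4 .
\]
Each such point is uniquely of the form $(d^3y,d^2x,d\uu)$ with $d\ge1$ and $(y,x,\uu)$ primitive. As $r-1\ge2$, M\"obius inversion and
dominated convergence show that the primitive points form a proportion $1/\zeta(r-1)$. Dividing by $2$, we obtain
$N_{U,H}(B)\sim c_VB^{r-1}\LL^4$.

\subsection{Proof of Theorem \ref{thm:manin}: Peyre's constant}

The group $\Gm$ acts freely on $\widehat V\setminus\{0\}$, with quotient $V$. The map $(y,x,\uu)\mapsto(y,x,Q(\uu))$ to $S$ is smooth where
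$\uu\ne0$. Where $\uu=0$, the variety $\widehat V\setminus\{0\}$ is smooth and its image avoids the origin. The origin is the only
singularity of $S$, and it has type $\mathbf D_4$. Pulling back the minimal resolution $\widetilde S\to S$ therefore gives a crepant
resolution $\widetilde V\to V$. If $D$ is the pull-back of $\mathcal O(1)$, then $-K_{\widetilde V}=(r-1)D$.

Let $E_0,\dots,E_3$ be the exceptional divisors, with $E_0$ coming from the central curve. They are geometrically irreducible since
$r\ge3$. Let $F_i$ be the strict transform of $y=x-e_iQ=0$. All these divisors are defined over $\QQ$. The exponents of $w,a_j,b_j$ in
\eqref{eq:pi} are the orders of vanishing of $X_i$ and $Y$ along $E_0,E_j,F_j$. Putting $C=2D-2E_0-E_1-E_2-E_3$, we deduce that
\begin{equation}\label{eq:pic}
E_i\sim C-2F_i\quad(1\le i\le3),\qquad E_0\sim D-2C+F_1+F_2+F_3 .
\end{equation}

Over $\overline\QQ$, choose coordinates with $Q=u_1u_2+u_3^2+\dots+u_r^2$. The divisor $u_1=0$ on $\widetilde V$ is irreducible, of class
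$D$. On its complement we set $u_1=1$ and use $n=Q(\uu)$ in place of $u_2$. This identifies the complement with
$\widetilde S\times\mathbb A^{r-2}$. In particular $\widetilde V$ is geometrically rational.

The group $\mathrm{SO}(Q)$ acts on $\widetilde V$. It has a connected solvable subgroup $\Gm\ltimes\mathbb G_a^{r-2}$ which preserves
$u_1=0$, translates $\mathbb A^{r-2}$, and acts on $S$ by weighted scaling. Its invariant prime divisors are $u_1=0$, the $E_j$, the $F_i$,
and the strict transforms of the divisors on which $(x:Q)$ takes a value other than $(e_i:1)$. The latter have class $C$, by \eqref{eq:pi}.
By Borel's fixed point theorem, every non-empty complete linear system contains an invariant divisor. Hence these classes generate the
geometric Picard group and the effective cone.

By \eqref{eq:pic}, the Picard group is generated by $D,C,F_1,F_2,F_3$. Since $D,E_0,\dots,E_3$ are independent, these five generators form a
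basis. So $\varrho=5$, the Galois action is trivial, and the Brauer group plays no role.

The classes $C$ and $D$ are non-negative combinations of the $E_j$ and $F_i$, so the latter span the effective cone. By \eqref{eq:pic}, the
slice of the dual cone on which $D$ takes the value $t$ is $t\Pi$, with $\Pi$ as in \eqref{eq:polytope}. Peyre's cone constant is therefore
\[
\alpha(\widetilde V)=\frac1{4!}\int_0^\infty e^{-(r-1)t}\,\frac{t^4}{48}\,\D t=\frac1{48(r-1)^5}.
\]

The form $\D x\,\D\uu/2y$ has weight $r-1$ and the resolution is crepant. Integration along the orbits of $\Gm$ shows that the local
Tamagawa volumes for the height $H^{r-1}$ are
\[
\frac{r-1}2\,\omega_\infty\qquad\text{and}\qquad\frac{1-p^{1-r}}{1-p^{-1}}\,\omega_p .
\]
The convergence factors are $(1-1/p)^5$. The prediction of \cite{Pey1,Pey2} for the number of points with $H^{r-1}\le B^{r-1}$ is thus
\[
\frac1{48(r-1)^5}\cdot\frac{r-1}2\,\omega_\infty\prod_p\Big(1-\frac1p\Big)^4\Big(1-\frac1{p^{r-1}}\Big)\omega_p\cdot
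B^{r-1}(\log B^{r-1})^4 .
\]
This equals $c_VB^{r-1}(\log B)^4$, which completes the proof of Theorem \ref{thm:manin}.\qed

\end{document}
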